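\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp bounds on the colour-bias of perfect matchings in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh, Treglown and Z\'arate-Guer\'en showed that, for $2\leq \ell<k$, an $r$-coloured $k$-uniform hypergraph whose relative minimum $\ell$-degree exceeds the perfect matching threshold by $\eta$ has a perfect matching of linear colour-bias. We study how large this bias must be. When the threshold is given by the space barrier, we determine the optimal bias for all small $\eta$. Otherwise we show that the bias stays bounded away from zero as $\eta\to0$, except for precisely four triples $(k,\ell,r)$. For two colours and even $k$ we determine the optimal bias for every minimum codegree above the threshold; at the threshold, a $1-2/k$ proportion of the edges can be given the same colour. We also solve the problem when $r$ is large and, near the threshold, asymptotically when $k$ is large.
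\end{abstract}
\maketitle

\section{Introduction}
Let $H$ be a $k$-uniform hypergraph on $n$ vertices. A \emph{perfect matching} of $H$ is a set of edges that partitions $V(H)$. The \emph{minimum $\ell$-degree} $\delta_\ell(H)$ is the largest $m$ such that any $\ell$ vertices lie together in at least $m$ edges, and $\delta_{k-1}(H)$ is called the \emph{minimum codegree}. Write $c_{k,\ell}$ for the infimum of those $c$ for which $\delta_\ell(H)\geq c\binom n{k-\ell}$ forces a perfect matching whenever $n\in k\mathbb N$ is large. Feige's conjecture was recently proved by Fu, Han, Wang, Yan, Zhang and Zhou~\cite{fu} and by Nie and Wei~\cite{nw}. Together with the reductions in~\cite{afhrrs,fj}, this gives
\begin{align}\label{threshold}
c_{k,\ell}=\max\left\{\frac12,\ 1-\left(1-\frac1k\right)^{k-\ell}\right\};
\end{align}
see~\cite{hlwy} for the exact threshold. The two terms come from the \emph{divisibility barrier} and the \emph{space barrier} respectively. They are never equal when $k\geq3$, and for large $k$ the second dominates roughly when $\ell<0.307k$.

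\smallskip

If the edges of $H$ are $r$-coloured, then each perfect matching has at least $n/(rk)$ edges of some colour. The \emph{colour-bias} problem asks when one can do significantly better. Its minimum degree version was introduced for graphs by Balogh, Csaba, Jing and Pluh\'ar~\cite{bcjp}. Our starting point is the following result for hypergraphs.

\begin{thm}[Balogh, Treglown and Z\'arate-Guer\'en~\cite{btz}]\label{old}
Let $2\leq\ell<k$, $r\geq2$ and $0<\eta<1-c_{k,\ell}$. For all large $n\in k\mathbb N$, every $r$-coloured $k$-uniform hypergraph $H$ on $n$ vertices with $\delta_\ell(H)\geq(c_{k,\ell}+\eta)\binom n{k-\ell}$ has a perfect matching in which some colour appears at least
$\frac n{rk}+\frac{\eta n}{8r(r-1)k^k(k^2+k)}$ times.
\end{thm}

The codegree threshold was found independently by Gishboliner, Glock and Sgueglia~\cite{ggs}. The threshold for $\ell=1$ was then determined by H\`an, Lang, Marciano, Pavez-Sign\'e, Sanhueza-Matamala, Treglown and Z\'arate-Guer\'en~\cite{hlm} and by Lu, Ma and Xie~\cite{lmx}. These results locate the point at which a linear bias appears, but they do not determine its size.

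The optimal size is known for complete hypergraphs, where a theorem of Alon, Frankl and Lov\'asz~\cite{afl} yields about $n/(k+r-1)$ edges of one colour. Gishboliner, Glock, Michaeli and Sgueglia~\cite{ggms} found monochromatic matchings of asymptotically this size in almost complete hypergraphs. Keevash and Michaeli~\cite{km} did the same in hypergraphs with no large $k$-partite hole. A hypergraph as in Theorem~\ref{old} need not have either property.

\smallskip

In this paper we seek the optimal bias in Theorem~\ref{old}. Throughout, $2\leq\ell<k$, $r\geq2$ and $c_{k,\ell}<\delta<1$. Let $\beta(\delta)=\beta_{k,\ell,r}(\delta)$ be the supremum of all $\beta$ with the following property: for all large $n\in k\mathbb N$, every $r$-coloured $k$-uniform hypergraph $H$ on $n$ vertices with $\delta_\ell(H)\geq\delta\binom n{k-\ell}$ has a perfect matching with at least $\beta n$ edges of one colour. Set
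$$d:=k-\ell,\qquad a:=1-(1-\delta)^{1/d},\qquad
\alpha:=\begin{cases}a&\text{if }d=1,\\ \min\{a,\frac1{d+1}\}&\text{if }d\geq2.\end{cases}$$
Note that $a\geq\alpha>1/k$. There are two natural upper bounds:
\begin{align}\label{upper}
\beta(\delta)\leq\min\left\{\frac ar,\ \frac1{k+r-1}\right\}.
\end{align}
For the first, split a set of $(a+o(1))n$ vertices into $r$ equal parts, take all $k$-sets meeting this set, and colour each according to a part that it meets. For the second, take the complete hypergraph and $r-1$ disjoint sets of about $n/(k+r-1)$ vertices. Colour each edge according to a set that it meets, using colour $r$ if there is none.

Our first result describes the bias close to the threshold for every choice of parameters in Theorem~\ref{old}. Call $(k,\ell,r)$ \emph{exceptional} if it is one of $(3,2,2)$, $(4,2,2)$, $(4,3,2)$ and $(5,2,2)$. In these four cases $c_{k,\ell}=1/2$.

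\begin{thm}\label{thmthreshold}
Let $2\leq\ell<k$ and $r\geq2$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $c_{k,\ell}>1/2$, then there is an $\eta_0>0$ such that $\beta(\delta)=a/r$ whenever $c_{k,\ell}<\delta<c_{k,\ell}+\eta_0$.
\item If $c_{k,\ell}=1/2$ and $(k,\ell,r)$ is not exceptional, then there is a $\gamma>0$ such that $\beta(\delta)\geq\frac1{rk}+\gamma$ for all $\delta>1/2$.
\item If $(k,\ell,r)$ is exceptional, then $\beta(\frac12+\eta)=\frac1{2k}+\Theta(\eta)$ as $\eta\to0$. Moreover, $\beta_{3,2,2}(\frac12+\eta)=\frac16+\eta$ for all small $\eta>0$.
\end{enumerate}
\end{thm}

So in case (i) the best coefficient of $\eta n$ in Theorem~\ref{old} tends to $1/(rd(1-1/k)^{d-1})$ as $\eta\to0$; this has order $1/(rk)$. In case (ii) the bias jumps as soon as perfect matchings are forced to exist.

For two colours and minimum codegree we can go all the way from the threshold to the complete hypergraph.

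\begin{thm}\label{thmtwo}
Let $k\geq3$ and $1/2<\delta<1$. If $k$ is even or $\delta>\frac{k+1}{2k}$, then
$$\beta_{k,k-1,2}(\delta)=\begin{cases}
\dfrac{2(\delta k-1)}{k^2}&\text{if }\ \frac12<\delta\leq\frac{k+1}{2k},\\[2.5mm]
\dfrac{k-1}{k^2}&\text{if }\ \frac{k+1}{2k}\leq\delta\leq1-\frac{k-1}{k^2},\\[2.5mm]
\dfrac{\delta k-1}{k(k-1)}&\text{if }\ 1-\frac{k-1}{k^2}\leq\delta\leq1-\frac{k-1}{k(k+1)},\\[2.5mm]
\dfrac1{k+1}&\text{if }\ 1-\frac{k-1}{k(k+1)}\leq\delta<1.
\end{cases}$$
If $k\geq5$ is odd and $\delta\leq\frac{k+1}{2k}$, then $2(\delta k-1)/k^2\leq\beta_{k,k-1,2}(\delta)\leq(k-1)/k^2$.
\end{thm}

In particular, for $k\geq4$ a minimum codegree of $(1/2+\eta)n$ forces a perfect matching with at least a $1-2/k$ proportion of its edges in one colour. For even $k$ this cannot be improved as $\eta\to0$.

Theorem~\ref{thmtwo} shows that (\ref{upper}) is not always an equality. It is, however, an equality when there are many colours, and almost one when the uniformity is large.

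\begin{thm}\label{thmmany}
If $r>ak(k-1)\max\left\{\frac2{1-a},\frac1{\alpha k-1}\right\}$, then $\beta(\delta)=a/r$.
\end{thm}

\begin{thm}\label{thmlarge}
Given $r\geq2$ and $\eps>0$, there is a $k_0$ such that the following holds. If $k\geq k_0$, $2\leq\ell<k$ and $c_{k,\ell}<\delta\leq1-1/\mathrm e$, then
$$\min\{1,ka/r\}-\eps\leq k\beta(\delta)\leq\min\{1,ka/r\}.$$
\end{thm}

The range of $\delta$ in Theorem~\ref{thmlarge} is never empty, by (\ref{threshold}). As an example, if $k$ is large and $k-\ell\leq(k\ln2)/r$, then the hypothesis of Theorem~\ref{old} already forces an almost monochromatic perfect matching. We do not determine $\beta(\delta)$ for all parameters; see Section~\ref{sec:conc} for what remains open.

\smallskip

{\noindent\bf Notation.}
Given a function $f$ on a set $V$ and a tuple $S=(v_1,\dots,v_j)\in V^j$, we write $f(S):=f(v_1)+\dots+f(v_j)$. Tuples may have repeated entries, and $|S\cap A|$ is the number of entries of $S$ in $A$. We write $ST$ for a concatenation and $v^j$ for the tuple of $j$ copies of $v$. If $V$ is a probability space, the entries of a random tuple are independent unless stated otherwise. We set $x^+:=\max\{x,0\}$ and $x^-:=\max\{-x,0\}$. For a coloured edge $e$, we let $\one_i(e)$ be $1$ if $e$ has colour $i$ and $0$ otherwise.

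When we consider a sequence of probability spaces we suppress its index. We then write $U\approx U'$ if $U-U'$ tends to $0$ in probability. The phrases `almost all' and `whp' allow an exceptional set of probability $o(1)$.

\section{Preliminaries and useful results}\label{sec:pre}
\subsection{Proof overview and key definitions}
The proof of Theorem~\ref{old} changes a perfect matching using small gadgets. We instead work with certificates that no colour can be used often. Suppose the vertices have real weights, every edge has non-negative weight, and every red edge has weight at least $1$. Then the total weight bounds the number of red edges in any perfect matching. By linear programming duality such certificates are essentially the only obstruction, so our problem becomes one about sums of independent random vectors.

The use of duality and small deviation inequalities for hypergraph matchings goes back to Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{afhrrs}; see also~\cite{fj}. Keevash and Michaeli~\cite{km} take one fractional cover for each colour and group the vertices by their weight vectors, as we do in Section~\ref{sec:transfer}. Since our matchings must be perfect, our weights may be negative. This is what produces the first three cases of Theorem~\ref{thmtwo}.

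\begin{define}
Let $V$ be a finite probability space whose points have positive measure, and let $w=(w_1,\dots,w_r):V\to\mathbb R^r$. A tuple $e\in V^k$ is \textbf{admissible} if $w_i(e)\geq0$ for all $i$ and $w_i(e)\geq1$ for some $i$. We call $w$ a \textbf{$\delta$-weighting} if, for every $S\in V^\ell$, a random $T\in V^d$ makes $ST$ admissible with probability at least $\delta$. Its \textbf{cost} is $\max_i\E w_i$. Let $b(\delta)$ be the infimum of the costs of all $\delta$-weightings.
\end{define}

Given a weighting, we write $Y:=w_1+\dots+w_r$. Thus $Y(e)\geq1$ for every admissible $e$.

\begin{lem}\label{transfer}
If $c_{k,\ell}<\delta'<\delta<\delta''<1$, then $b(\delta')\leq\beta(\delta)\leq b(\delta'')$.
\end{lem}

We prove this in Section~\ref{sec:transfer}. All our bounds are continuous in $\delta$, so it will suffice to prove them with $b$ in place of $\beta$. Two weightings will be needed for upper bounds.

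\begin{example}\label{ex}
Let $\ell=k-1$ and $r=2$. For each $\delta\in(1/2,1)$ there are $\delta$-weightings of cost
$$\text{\rm(a)}\quad\frac{\delta-1/k}{\lfloor k/2\rfloor}\qquad\text{and}\qquad\text{\rm(b)}\quad\max\left\{\frac{\delta k-1}{k(k-1)},\,1-\delta\right\}.$$
\end{example}
\begin{proof}
(a) Take sets $A,B,C$ of measures $1-\delta$, $1-\delta$, $2\delta-1$. Put $s:=\lfloor k/2\rfloor$ and
$$w_1:=(\one_{A\cup C}-1/k)/s,\qquad w_2:=(\one_{B\cup C}-1/k)/s.$$
A tuple is admissible precisely when it has at least one entry in each of $A\cup C$ and $B\cup C$, and at least $s+1$ entries in one of them. So $e$ is inadmissible only if it misses $C$ and $|e\cap A|\in\{0,k/2,k\}$. No two of these numbers differ by $1$. Hence, for each $S$, the points that fail to complete $S$ lie in just one of $A$ and $B$.

(b) Take sets $A,B$ of measures $\delta$, $1-\delta$, and put $w_1:=(\one_A-1/k)/(k-1)$ and $w_2:=\one_B$. Every tuple meeting $A$ is admissible.
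\end{proof}

\subsection{Tools for the proofs}
We use the following sharp form of Feige's inequality; see also~\cite[Theorem 2]{ms} for a short proof.

\begin{thm}[Fu, Han, Wang, Yan, Zhang and Zhou~\cite{fu}]\label{feige}
Let $Z_1,\dots,Z_d$ be independent copies of a non-negative random variable $Z$ with mean $\mu\leq\frac1{d+1}$. Then $\Pb(Z_1+\dots+Z_d<1)\geq(1-\mu)^d$.
\end{thm}

Using Markov's inequality when $d=1$, we obtain for every $\delta\in(0,1)$ and every $Z\geq 0$ that
\begin{align}\label{feige2}
\Pb(Z_1+\dots+Z_d\geq1)\geq\delta\quad\Longrightarrow\quad\E Z\geq\alpha.
\end{align}
We also need the case of equality. A related stability theorem for hypergraph matchings is due to Cao, Liu and Zhang (see~\cite[Section 2]{hlwy}).

\begin{lem}\label{equality}
If $\mu<\frac1{d+1}$ and equality holds in Theorem~\ref{feige}, then $Z\in\{0,1\}$ almost surely.
\end{lem}
\begin{proof}
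We use induction on $d$. For $d=1$ this is the case of equality in Markov's inequality. For $d\geq2$ and $z\geq0$, let $G(z):=\Pb(z+Z_2+\dots+Z_d<1)$. Replace $Z$ by the constant $z$ with a small probability $\eps$, apply Theorem~\ref{feige}, and differentiate at $\eps=0$. This gives
$$G(z)\geq(1-\mu)^{d-1}(1-z).$$
Both sides have mean $(1-\mu)^d$ at $z=Z$, so they are almost surely equal there.

Let $z_0$ be the essential infimum of $Z$. If $z_0>0$, then $(Z-z_0)/(1-dz_0)$ has mean less than $\mu$, and applying Theorem~\ref{feige} to it contradicts our assumption. So $z_0=0$. As $G$ is right-continuous, $G(0)=(1-\mu)^{d-1}$, and the induction hypothesis applies.
\end{proof}

The next lemma is the argument of~\cite{afhrrs} in our language.

\begin{lem}\label{mean}
Consider a $\delta$-weighting on $V$. If $u:V\to\mathbb R$ satisfies $u(e)\geq t$ for all admissible $e$, then $\E u\geq\alpha t-(\alpha k-1)\min u$.
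\end{lem}
\begin{proof}
Let $m=u(v)$ be the minimum of $u$. We must show that $\E u-m\geq\alpha(t-km)$, so we may assume $t>km$. Set $Z:=(u-m)/(t-km)$. Then $Z(T)\geq1$ whenever $v^\ell T$ is admissible, and (\ref{feige2}) applies.
\end{proof}

In particular, every $\delta$-weighting satisfies
\begin{align}\label{basic}
\E Y\geq\frac1k+(\alpha k-1)\left(\frac1k-\min Y\right)\qquad\text{and}\qquad\min w_i\geq-\frac{\E w_i}{\alpha k-1}.
\end{align}
Since also $\E Y\geq\min Y$, we have $\E Y\geq1/k$. Hence $b(\delta)\geq1/(rk)$.

Negative weights are of no use when the cost is small.

\begin{lem}\label{nonneg}
If there is a $\delta$-weighting of cost $\sigma<\frac{\alpha k-1}{k(k-1)}$, then there is one of cost at most $\sigma$ whose weights are all non-negative.
\end{lem}
\begin{proof}
Suppose $\min w_i=-q<0$, and let $u:=\min\{w_i,(k-1)q\}$. Then $u(e)\geq0$ for every admissible $e$. Lemma~\ref{mean} gives $\sigma\geq\E u\geq(\alpha k-1)q$, and so $k(k-1)q<1$. Replace $w_i$ by
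$$w_i':=\frac{w_i-u}{1-k(k-1)q}\geq0.$$
As $u(e)\leq k(k-1)q$, admissible tuples remain admissible. Further, $\E w_i'\leq\frac{\sigma-(\alpha k-1)q}{1-k(k-1)q}\leq\sigma$. Now repeat this for each $i$.
\end{proof}

Given a $\delta$-weighting, call its admissible tuples \emph{edges}, and colour each edge $e$ with the least $i$ such that $w_i(e)\geq1$. In the next lemma the edges and their colours stay fixed while the weights change.

\begin{lem}\label{tight}
Without increasing any $\E w_i$, we may change the weights so that the following holds for each $i$. Every edge $e$ satisfies $w_i(e)\geq\one_i(e)$. Moreover, there is a random edge $e^*$ (whose entries need not be independent) such that $w_i(e^*)=\one_i(e^*)$ always, and $\E|e^*\cap U|=k\Pb(U)$ for all $U\subseteq V$.
\end{lem}
\begin{proof}
Minimise $\E f$ over all $f:V\to\mathbb R$ such that $f(e)\geq\one_i(e)$ for every edge $e$. The function $w_i$ is feasible, and Lemma~\ref{mean} shows that $\E f\geq0$ for each feasible $f$. Replace $w_i$ by a minimiser. An optimal dual solution consists of numbers $x_e\geq0$ with $\sum_ex_e|e\cap\{v\}|=\Pb(v)$ for all $v$. By complementary slackness, $x_e>0$ only if $w_i(e)=\one_i(e)$. Let $e^*$ equal $e$ with probability $kx_e$.
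\end{proof}

\subsection{Proof of Lemma~\ref{transfer}}\label{sec:transfer}
We apply two standard results. The second extends a theorem of Pippenger and Spencer~\cite{ps}.

\begin{lem}[H\`an, Person and Schacht~\cite{hps}]\label{absorb}
Let $\gamma>0$ and let $n$ be large. Every $k$-uniform hypergraph $H$ on $n$ vertices with $\delta_\ell(H)\geq(\frac12+2\gamma)\binom nd$ has a matching $M_0$, covering at most $\gamma^kn$ vertices, with the following property. If $W\subseteq V(H)\setminus V(M_0)$, $|W|\leq\gamma^{2k}n$ and $k$ divides $|W|$, then $H[V(M_0)\cup W]$ has a perfect matching.
\end{lem}

\begin{thm}[Kahn~\cite{kahn}]\label{kahn}
Fix $k$ and let $D\to\infty$. If a $k$-uniform hypergraph has maximum degree at most $D$ and each pair of vertices lies in $o(D)$ edges, then its edges can be partitioned into at most $(1+o(1))D$ matchings.
\end{thm}

For the second inequality of Lemma~\ref{transfer}, take a $\delta''$-weighting. Replace each point $v$ by $(\Pb(v)+o(1))n$ vertices with the same weights. Let $H$ consist of the admissible $k$-sets, and give each edge $e$ a colour $i$ with $w_i(e)\geq1$. Then $\delta_\ell(H)\geq\delta\binom nd$ for large $n$. A perfect matching $M$ has at most $\sum_{e\in M}w_i(e)=(\E w_i+o(1))n$ edges of colour $i$, as required.

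For the first inequality, let $b:=b(\delta')\in(0,1]$ and choose constants with
$$1/n\ll1/\Lambda\ll\zeta\ll1/K\ll\gamma\ll\eps\ll\delta-\delta',\,1/k,\,1/r.$$
Let $H$ be as in the definition of $\beta(\delta)$. Delete the vertices of the matching $M_0$ from Lemma~\ref{absorb}. This leaves a hypergraph $H'$ on $N$ vertices with $\delta_\ell(H')\geq(\delta'+\eps)\binom Nd$. For each colour $i$, put $\omega_i(e):=\one_i(e)+kK$, and consider the following linear program on $H'$:
$$\text{maximise }\sum_e\omega_i(e)x_e-KN\quad\text{subject to}\quad\sum_{e\ni v}x_e\leq1\ \text{ and }\ 0\leq x_e\leq\Lambda N^{1-k}.$$

\begin{claim}
For some $i$ the optimum is at least $(b-4\eps)N$.
\end{claim}
Suppose not. By duality, for each $i$ there are a function $u_i\geq-K$ on $V(H')$ and numbers $z_{i,e}\geq0$ such that
$$u_i(e)+z_{i,e}\geq\one_i(e)\ \text{ for all edges }e,\qquad\sum_vu_i(v)+\Lambda N^{1-k}\sum_ez_{i,e}<(b-4\eps)N.$$
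We may assume that $u_i\leq kK$. Call $e$ \emph{bad} if $z_{i,e}>\eps$ for some $i$. There are at most $r(K+1)N^k/(\eps\Lambda)$ bad edges. Let $w_i(v)$ be the least multiple of $\eps$ that is at least $u_i(v)+\eps$. Then every edge that is not bad is admissible.

The vector $w(v)$ takes a number of values bounded in terms of $K$ and $\eps$. Delete the vertices whose value is taken fewer than $\zeta N$ times, and give the remaining set $V$ the uniform measure. At most $\sqrt\zeta N$ vertices are deleted, so $\E w_i<b$ for all $i$.

Now let $S\in V^\ell$. At least $(\zeta N)^\ell/2$ tuples of distinct vertices have the same weight vectors as $S$. One of them lies in at most $\zeta N^d$ bad edges. So $ST$ is admissible with probability at least $\delta'+\eps-d!\zeta-d\sqrt\zeta-o(1)\geq\delta'$. Thus $w$ is a $\delta'$-weighting of cost less than $b$. This contradiction proves the claim.

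\smallskip

Take such an $i$ and an optimal $x$, and keep each edge $e$ independently with probability $\sqrt Nx_e$. By Chernoff's bound, whp all degrees are at most $(1+o(1))\sqrt N$, each pair lies in at most $\log N$ edges, and the total $\omega_i$-weight is $(1+o(1))\sqrt N\sum_e\omega_i(e)x_e$. Theorem~\ref{kahn} then gives a matching $M$ of $\omega_i$-weight at least $\sum_e\omega_i(e)x_e-\eps N$.

If $M$ has $m_i$ edges of colour $i$ and leaves a set $W\subseteq V(H')$ uncovered, this says that
$$m_i-K|W|\geq(b-5\eps)N.$$
Hence $|W|\leq2N/K\leq\gamma^{2k}n$. By Lemma~\ref{absorb}, $M$ extends to a perfect matching of $H$ with at least $(b-6\eps)n$ edges of colour $i$. As $\eps$ is arbitrarily small, the lemma follows.\qed

\section{Proof of Theorem~\ref{thmthreshold}}
We first classify the weightings that have almost no bias and for which $Y$ is almost constant.

\begin{lem}\label{rigid}
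Fix $k,\ell,r$. Consider a sequence of $\delta$-weightings with $\delta\to\delta_0$, cost tending to $1/(rk)$ and $\min Y\to1/k$. Then $\delta_0=1/2$ and $(k,\ell,r)$ is exceptional. If $k=3$, then along a subsequence the distribution of $w$ tends to the uniform distribution on $\{(\frac23,-\frac13),(-\frac13,\frac23)\}$.
\end{lem}
\begin{proof}
The hypotheses give $\E|Y-1/k|\to0$ and $\E w_i\to1/(rk)$ for all $i$. We first show that the weights are uniformly bounded below. If $\delta_0=1/2$, then $\alpha k-1$ is bounded away from $0$, and this follows from (\ref{basic}).

If $\delta_0>1/2$, let $v$ minimise $Y$. For any point $u$ there is a $T$ such that $v^\ell T$ and $u^\ell T$ are both admissible and $Y(v^\ell T)\leq2$. Then $w_i(v^\ell T)\leq2$ and $w_i(u^\ell T)\geq0$, so $w_i(u)\geq w_i(v)-1$. Averaging over $u$ gives $w_i(v)\leq2$ for all $i$. As $Y(v)\geq0$, we get $w_i(v)\geq-2r$, and the lower bound follows.

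It follows that the $w_i$ are uniformly integrable. So along a subsequence $w$ converges in distribution to a bounded random vector $X$ with $\sum_iX_i=1/k$ and $\E X_i=1/(rk)$. Each point in the support of $X$ is a limit of values of $w$, and admissibility is a closed condition. Thus, if we add any $\ell$ points of the support to $d$ independent copies of $X$, the result is admissible with probability at least $\delta_0$. Its coordinates sum to $1$, so it is then a standard basis vector.

Let $I$ be a non-empty proper subset of $\{1,\dots,r\}$ and set $h:=\sum_{i\in I}X_i$. Then $k\E h=|I|/r\notin\{0,1\}$, so $h$ is not constant. Take two values $p<p+\Delta$ in its support. Let $W$ be $\ell p$ plus the sum of $d$ independent copies of $h$. Each of the events
$$E_j:=\{W+j\Delta\in\{0,1\}\}\qquad(0\leq j\leq\ell)$$
has probability at least $\delta_0\geq1/2$. Also, $E_j$ and $E_{j'}$ are disjoint for $j\neq j'$ unless $|j-j'|\Delta=1$.

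Since $E_0,E_1,E_2$ cannot be pairwise disjoint, $\Delta\in\{1,1/2\}$. In either case two of these events are disjoint. Hence $\delta_0=1/2$, those two events partition the space up to a null set, and $W\in\Delta\mathbb Z$ almost surely. A third value in the support of $h$ would give three values with consecutive gaps $1/2$. This is impossible, as the outer two would force $W\in\mathbb Z$. Therefore $W=kp+\Delta\cdot\mathrm{Bin}(d,q)$ for some $q\in(0,1)$, and $kp\in\Delta\mathbb Z$. In particular,
\begin{align}\label{ratio}
|I|/r\in\Delta(kq+\mathbb Z).
\end{align}

\emph{Case 1: $\Delta=1$.} Here $W$ lies in each of $\{-2,-1\}$ and $\{0,1\}$ with probability $1/2$, so $d\leq3$. If $\ell\geq3$, then $E_3$ and $E_1$ force $\Pb(W=-2)=\Pb(W=0)=1/2$, which is impossible for a binomial distribution. So $\ell=2$. If $d=2$, then $q^2=1/2$ or $(1-q)^2=1/2$, contrary to (\ref{ratio}). Thus $k\in\{3,5\}$, $q=1/2$ and $|I|/r=1/2$.

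\emph{Case 2: $\Delta=1/2$.} Here $W$ lies in each of $\{0,1\}$ and $\{-\frac12,\frac12\}$ with probability $1/2$. The event $E_2$ forces $\Pb(W=0)=1/2$, so $W\in\{-\frac12,0,\frac12\}$. Hence $d\leq2$ and $q=1/2$. If $\ell\geq3$, then $E_3$ forces $d=1$. Further, $\ell\leq3$, since $E_4$ would have probability $0$. So $(k,\ell)\in\{(3,2),(4,2),(4,3)\}$. By (\ref{ratio}), $|I|/r=1/2$ if $k=4$, and $|I|/r\in\{1/4,3/4\}$ if $k=3$.

\smallskip

Taking $|I|=1$, we see that either $(k,\ell,r)$ is exceptional, or $k=3$ and $r=4$. In the latter case each $X_i$ takes two values at distance $1/2$, and each $X_i+X_j$ with $i\neq j$ takes two values at distance $1$. This makes every $X_i-X_j$ constant, so $\sum_iX_i$ is not constant, a contradiction. Finally, if $k=3$ and $r=2$, then we are in Case 1, and $\E X_1=1/6$ gives the stated distribution.
\end{proof}

\subsection{Proof of (i)}
By (\ref{upper}) it suffices to prove the lower bound. Suppose for a contradiction that there is a sequence of $\delta$-weightings of cost less than $a/r$, with $\delta\to c_{k,\ell}>1/2$. Then $d\geq2$ and $a\to1/k<1/(d+1)$, so we may assume that $\alpha=a$. Apply Lemma~\ref{tight}, and set $m:=\min Y$ and $\rho:=1-km$. By (\ref{basic}),
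$$a>\E Y\geq a-(ak-1)m,$$
so $m>0$. We will contradict this by finding a point at which every $w_i$ is at most $0$.

We have $\rho>1-ka=o(1)$, and Lemma~\ref{rigid} rules out $\rho\to0$ along a subsequence. So we may assume that $\rho$ is positive and bounded away from $0$. Let $Z:=(Y-m)/\rho$. Then $\E Z\leq1/k+o(1)$, and $\Pb(Z(T)\geq1)\geq\delta$ as in the proof of Lemma~\ref{mean}. Any limit in distribution of $Z$ has mean at most $1/k$, and $d$ independent copies of it sum to at least $1$ with probability at least $1-(1-1/k)^d$. By Theorem~\ref{feige} and Lemma~\ref{equality}, the limit is a Bernoulli variable with mean $1/k$.

So there is a partition $V=A\cup B$ with $\Pb(A)\to1/k$ and $Y\approx m+\rho\one_A$. For a random $e\in V^k$ this gives
\begin{align}\label{Ye}
Y(e)\approx1+\rho(|e\cap A|-1).
\end{align}
Hence almost no tuple in $B^k$ is an edge. A random $T\in V^d$ meets $A$ with probability $\delta+o(1)$. Applying the degree condition to a random $S\in B^\ell$, we deduce that
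\begin{align}\label{edges}
\text{almost all tuples in $A\times B^{k-1}$ and in $A^2\times B^{k-2}$ are edges.}
\end{align}

Fix a colour $i$ and write $f:=w_i$. Every edge satisfies $0\leq f(e)-\one_i(e)\leq Y(e)-1$. So by (\ref{Ye}), a random $e\in A\times B^{k-1}$ has $f(e)\approx\one_i(e)$.

\begin{claim}\label{constant}
There is a number $s$ such that $f\approx s$ on $B$.
\end{claim}
Resampling the second and the third entry of $e$ changes $f(e)$ by independent, identically distributed amounts $\Delta$ and $\Delta'$. Whp the four numbers $f(e)$, $f(e)+\Delta$, $f(e)+\Delta'$ and $f(e)+\Delta+\Delta'$ are within $o(1)$ of $\{0,1\}$. Then $|\Delta|$ and $|\Delta'|$ are within $o(1)$ of $\{0,1\}$, and $|\Delta|+|\Delta'|\leq1+o(1)$. So $\min\{|\Delta|,|\Delta'|\}\approx0$, and by independence $\Delta\approx0$. This proves the claim.

\smallskip

Thus there is a function $\chi:A\to\{0,1\}$ with $f+(k-1)s\approx\chi$ on $A$. Moreover, almost all edges $e\in A\times B^{k-1}$ satisfy $\one_i(e)=\chi(u)$, where $u$ is the entry in $A$. We now turn this approximate structure into an exact one. Set $\eps:=1/(4rk)$ and choose $t$ with
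$$\Pb(B\cap\{f<t\})\leq\eps\leq\Pb(B\cap\{f\leq t\}).$$
Almost every $u\in A$ lies in an edge $e$ with $\one_i(e)=\chi(u)$ whose other entries are in $B\cap\{f\leq t\}$. For such $u$,
\begin{align}\label{heavy}
f(u)\geq\chi(u)-(k-1)t.
\end{align}

Let $e^*$ be the random edge given by Lemma~\ref{tight} for colour $i$. Whp it avoids any given set of measure $o(1)$, so (\ref{Ye}) holds for $e^*$. Also $Y(e^*)\geq1$ and $\E Y(e^*)=k\E Y\leq1+o(1)$. Hence whp $e^*$ has exactly one entry $u$ in $A$, and $u$ satisfies (\ref{heavy}). By Claim~\ref{constant}, $f(e^*)\approx\chi(u)$. As $f(e^*)=\one_i(e^*)\in\{0,1\}$, whp $f(e^*)=\chi(u)$ exactly.

With probability at least $1-k\eps-o(1)$, in addition, $f\geq t$ at all other entries of $e^*$. In this event equality must hold in (\ref{heavy}), and $f=t$ at all other entries. It follows that
\begin{align}\label{exact}
\Pb(B\cap\{f\neq t\})\leq k\eps+o(1).
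\end{align}
The edge $e^*$ has colour $i$ with probability $k\E f\leq1/2+o(1)$. So $A_0:=\{u\in A:f(u)=-(k-1)t\}$ satisfies $k\Pb(A_0)\geq1/2-k\eps-o(1)$. By (\ref{edges}), some edge $e$ has two entries in $A_0$ and $k-2$ entries in $B\cap\{f=t\}$. Then $0\leq f(e)=-kt$, so $t\leq0$.

By (\ref{exact}), for each $i$ the set $B\cap\{w_i>0\}$ has measure at most $1/(4r)+o(1)$. As $\Pb(B)>1/2$, some point has $w_i\leq0$ for all $i$. This contradicts $m>0$.\qed

\subsection{Proof of (ii) and (iii)}
Suppose that $c_{k,\ell}=1/2$. Then $\alpha k-1$ is bounded away from $0$. So if the costs of a sequence of weightings tend to $1/(rk)$, then $\min Y\to1/k$ by (\ref{basic}). Lemma~\ref{rigid} now gives (ii).

The lower bound $\frac1{2k}+\Omega(\eta)$ in (iii) is Theorem~\ref{old}. For the upper bound, let $(j_1,j_2)$ be $(2,1)$, $(3,1)$ or $(3,2)$ according as $k$ is $3$, $4$ or $5$. Take sets $A$ and $B$ of measure $1/2$. (For $k=3,5$ the structure that follows appears in~\cite{btz,hlm,lmx}; for $k=4$ it is the usual parity construction.) Put
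$$w_1:=\frac{\one_A-j_2/k}{j_1-j_2},\qquad w_2:=\frac1k-w_1.$$
Both functions have mean $1/(2k)$, and $e$ is admissible when $|e\cap A|\in\{j_1,j_2\}$. In each exceptional case, every $\ell$-tuple is completed to such an $e$ with probability at least $1/2$. Now add a point of measure $2\eta$ with weights $(3,3)$, scaling down the other measures. Every tuple containing the new point is admissible. So we have a $(\frac12+\eta)$-weighting of cost at most $\frac1{2k}+6\eta$.

It remains to consider $(3,2,2)$. Example~\ref{ex}(a) gives $b(\delta)\leq\delta-1/3$. Suppose there are $\delta$-weightings of cost less than $\delta-1/3$ with $\delta\to1/2$, and apply Lemma~\ref{tight} to them. By Lemma~\ref{rigid}, we may assume that $V=A\cup B$, where both parts have measure $1/2+o(1)$, $w\approx(\frac23,-\frac13)$ on $A$ and $w\approx(-\frac13,\frac23)$ on $B$. Almost no tuple in $A^3\cup B^3$ is an edge. So by the degree condition, almost all tuples in $A^2\times B$ and $A\times B^2$ are edges, of colours $1$ and $2$ respectively.

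Let $\eps:=1/100$. Choose $t_A$ with $\Pb(A\cap\{w_1<t_A\})\leq\eps\leq\Pb(A\cap\{w_1\leq t_A\})$, and choose $t_B$ similarly. Then
\begin{align}\label{AB}
2t_A+t_B\geq1\qquad\text{and}\qquad t_A+2t_B\geq0.
\end{align}
Whp the random edge $e^*$ for colour $1$ has $w_1(e^*)=|e^*\cap A|-1$, and the values $0$ and $1$ each have probability $1/2+o(1)$. With probability at least $1-6\eps-o(1)$, no entry of $e^*$ lies in $A\cap\{w_1<t_A\}$ or in $B\cap\{w_1<t_B\}$. So equality holds twice in (\ref{AB}). Furthermore, $w_1$ equals $t_A=2/3$ on $A$ and $t_B=-1/3$ on $B$, outside a set of measure $6\eps+o(1)$.

The same argument applies to $w_2$. Hence, outside a set of measure less than $1/4$, $w$ is exactly $(\frac23,-\frac13)$ on $A$ and $(-\frac13,\frac23)$ on $B$. Pick $P\in A$ and $Q\in B$ with these weights. For any $v$, the pair $vP$ is completed to an edge by a point with $Y=1/3$, so $Y(v)\geq1/3$. The points that complete both $PP$ and $QQ$ have measure at least $2\delta-1$, and they satisfy $w_1,w_2\geq2/3$. So $\E Y\geq1/3+(2\delta-1)$, and the cost is at least $\delta-1/3$, a contradiction.\qed

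\section{Proof of Theorem~\ref{thmtwo}}
The upper bound in the first case is Example~\ref{ex}(a). In the second and third cases, and in the last assertion, it is Example~\ref{ex}(b) applied with $\max\{\delta,1-(k-1)/k^2\}$ in place of $\delta$. In the fourth case it is (\ref{upper}). The lower bounds come from the following lemma.

\begin{lem}\label{twolemma}
Let $\ell=k-1$, $r=2$ and $\delta>\max\{1/2,2/k\}$. Set $\kappa:=\min\{2\delta-1,1/k\}$.
\begin{enumerate}[label=\rm(\roman*)]
\item Every $\delta$-weighting has cost at least $(k-2+k\kappa)/k^2$.
\item If $\kappa=1/k$, then every non-negative $\delta$-weighting has cost at least $1/(k+1)$.
\end{enumerate}
\end{lem}

Indeed, $\delta>2/k$ holds throughout Theorem~\ref{thmtwo}. Part (i) gives the first two cases and the last assertion. If $\delta\geq\frac{k+1}{2k}$, then part (ii) and Lemma~\ref{nonneg} give $b(\delta)\geq\min\{\frac{\delta k-1}{k(k-1)},\frac1{k+1}\}$. This covers the other two cases.

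\begin{proof}[Proof of Lemma~\ref{twolemma}]
Consider a $\delta$-weighting of cost $\theta/k$. We may assume that $\theta<1$. Call $v$ a \emph{neighbour} of $S\in V^{k-1}$ if $Sv$ is admissible. Set $q_i:=-\min w_i$, which may have either sign.

We begin by rescaling the weights. Let $\mathcal K$ be the convex hull of the points $(w_1(v)+q_1,w_2(v)+q_2)$ with $v\in V$. Choose $p\in\mathcal K$ to maximise
$$\big(1+kq_1-(k-1)p_1\big)\big(1+kq_2-(k-1)p_2\big)$$
subject to both factors being positive. As $\theta<1$, the mean of the points meets this constraint. Let $\lambda_1,\lambda_2$ be the reciprocals of the two factors at the maximum. Then $p$ minimises $\lambda_1p_1+\lambda_2p_2$ over $\mathcal K$. Define
$$x:=\lambda_1(w_1+q_1),\qquad y:=\lambda_2(w_2+q_2),\qquad m:=\min(x+y),$$
$$\tau_i:=\lambda_i(1+kq_i),\qquad L_i:=\lambda_ikq_i,\qquad L:=L_1+L_2.$$
So $\min x=\min y=0$. A tuple $e$ is admissible precisely when $x(e)\geq L_1$ and $y(e)\geq L_2$, and in addition $x(e)\geq\tau_1$ or $y(e)\geq\tau_2$.

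We have $\tau_i=1+(k-1)\lambda_ip_i$, and hence $\tau_1+\tau_2=2+(k-1)m$. Also $k\E x\leq\lambda_1(\theta+kq_1)=\theta\tau_1+(1-\theta)L_1$, and similarly for $y$. Writing $\mu:=\E(x+y)$, we obtain
\begin{align}\label{muupper}
k\mu\leq\theta\big(2+(k-1)m\big)+(1-\theta)L.
\end{align}
To bound $\mu$ from below, set $\phi(t):=\kappa\min\{t^+,m\}+\frac\delta2(t-m)^+$. Note that $\delta/2>1/k\geq\kappa$.

\begin{claim}\label{c1}
$\mu-m\geq\phi(2-2m)$.
\end{claim}
We may assume that $m<1$. The point $p$ lies on a segment between the images of two (possibly equal) points $P,Q\in V$ at which $x+y=m$. Let $S_j:=P^jQ^{k-1-j}$ for $0\leq j\leq k-1$. Then
$$\tau_1-x(S_j)=1+z_j,\qquad\tau_2-y(S_j)=1-z_j,\qquad\text{where }z_j:=(k-1)\lambda_1p_1-x(S_j).$$
The $z_j$ form an arithmetic progression with step $|x(P)-x(Q)|\leq m$, and $0$ lies between its ends. So there are $S,S'$ among the $S_j$ whose values are $z$ and $-z'$, where $z,z'\geq0$ and $z+z'\leq m$. By symmetry we may assume that $z\leq z'$.

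Every neighbour of $S$ has $x\geq1+z$ or $y\geq1-z$. Every neighbour of $S'$ has $x\geq1-z'$ or $y\geq1+z'$. Therefore a common neighbour has $x+y\geq\min\{1+z,\,2-z-z'\}$. Put $\xi:=\min\{z,1-m\}$. Then $x+y\geq1-\xi$ on the neighbours of $S$, which have measure at least $\delta$. Also $x+y\geq1+\xi$ on the common neighbours, which have measure at least $2\delta-1$. Thus
$$\mu-m\geq\delta(1-m-\xi)+(2\delta-1)2\xi\geq\tfrac\delta2(2-2m-2\xi)+\kappa\cdot2\xi.$$
The right-hand side decreases in $\xi$, and $2\xi\leq\min\{m,2-2m\}$. This proves the claim.

\begin{claim}\label{c2}
$\mu-m\geq\phi(L-m)$.
\end{claim}
If $x(v)=0$, then every neighbour of $v^{k-1}$ has $x\geq L_1$. So $\Pb(x\geq L_1)\geq\delta$, and likewise $\Pb(y\geq L_2)\geq\delta$. Hence $x+y\geq L$ with probability at least $2\delta-1$, which proves the claim when $L\leq2m$. When $L>2m$, we use $\mu\geq\delta L$ to get $\mu-m\geq(2\delta-1)m+\delta(L-2m)\geq\phi(L-m)$.

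\smallskip

Let $t:=\max\{0,2-2m,L-m\}$. By (\ref{muupper}), $k\mu\leq\theta km+m+t$. The two claims give $\mu\geq m+\phi(t)$, and so
$$(1-\theta)km\leq m+t-k\phi(t).$$
If $m=0$, then $t\geq2$ and the right-hand side is $t(1-k\delta/2)<0$, which is impossible. So $m>0$. As $t-k\phi(t)\leq(1-k\kappa)m$, we conclude that $(1-\theta)k\leq2-k\kappa$. This is (i).

In (ii) we have $L\leq0$. Claim~\ref{c1} gives $\mu\geq m+(2-2m)^+/k>0$. By (\ref{muupper}),
$$k\mu\leq\theta\big((k+1)m+(2-2m)\big)\leq\theta(k+1)\mu.$$
So $\theta/k\geq1/(k+1)$, as desired.
\end{proof}

\section{Proofs of Theorems~\ref{thmmany} and~\ref{thmlarge}}
In both theorems the upper bound is (\ref{upper}).

\subsection{Proof of Theorem~\ref{thmmany}}
Suppose there is a $\delta$-weighting of cost less than $a/r$. By Lemma~\ref{nonneg}, there is a non-negative one whose cost is at most some $\sigma$ with $0<\sigma<a/r$. Our assumption on $r$ also gives $2k(k-1)\sigma<1-a$.

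For each $i$, let $t_i$ be the least $t\geq0$ with $\E[w_i\one_{\{w_i<1-t\}}]\leq2t\sigma$. Then $t_i\leq1/2$ and $\E[w_i\one_{\{w_i\leq1-t_i\}}]\geq2t_i\sigma$. We may split points of $V$ into several points with the same weights. So we can find a set $A_i$ such that
$$w_i\geq1-t_i\text{ on }A_i,\qquad w_i\leq1-t_i\text{ off }A_i,\qquad\E[w_i\one_{V\setminus A_i}]=2t_i\sigma.$$
Put $g_i:=\sigma t_i/(1-t_i)$ and $g:=\sum_ig_i$. Then $\Pb(A_i)\leq(\sigma-2t_i\sigma)/(1-t_i)=\sigma-g_i$. Hence $U:=V\setminus\bigcup_iA_i$ has measure $p\geq1-r\sigma+g>1-a$.

\begin{claim}
A random $e\in U^k$ is admissible with probability at most $g/p$.
\end{claim}
If $t_i=0$, then $w_i$ vanishes on $U$. Suppose that $t_i>0$ and $w_i(e)\geq1$. Scale down the $w_i$-weights of the entries of $e$ so that they sum to $1$. Each is at most $1-t_i$, so their squares sum to at most $(1-t_i)^2+t_i^2$. It follows that
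$$\sum_{j<j'}w_i(e_j)w_i(e_{j'})\geq t_i(1-t_i).$$
The left-hand side has mean at most $\binom k2(2t_i\sigma/p)^2$. By Markov's inequality, $w_i(e)\geq1$ with probability at most $2k(k-1)\sigma g_i/p^2\leq g_i/p$. Summing over $i$ proves the claim.

\smallskip

By averaging, there is an $S\in U^\ell$ such that a random $T\in V^d$ makes $ST$ inadmissible with probability at least
$$p^d(1-g/p)=p^{d-1}(p-g)\geq(1-r\sigma)^d>(1-a)^d=1-\delta.$$
This is a contradiction.\qed

\subsection{Proof of Theorem~\ref{thmlarge}}
Suppose there is a sequence of $\delta$-weightings, with $k\to\infty$ and $\delta\leq1-1/\mathrm e$, whose costs $\theta/k$ satisfy $\theta\leq\min\{1,ka/r\}-\eps$. Implied constants may depend on $r$ and $\eps$.

We have $1/(2d)\leq\alpha\leq a\leq1/d$ and $\alpha\geq ad/(d+1)$. Considering $d\geq\sqrt k$ and $d<\sqrt k$ separately, we may therefore assume that
\begin{align}\label{theta}
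\theta\leq\min\{1,k\alpha/r\}-\eps/2.
\end{align}
As $\theta\geq1/r$, this gives $k\alpha\geq1+\eps$. So (\ref{basic}) yields $w_i\geq-1/(\eps k)$, and hence $\E|w_i|=O(1/k)$.

Let $U$ be the set of points at which every $w_i$ is at most $k^{-1/2}$. Then $\Pb(V\setminus U)=O(k^{-1/2})$. Define
$$u_i:=w_i\one_U,\qquad J_i:=w_i^+\one_{V\setminus U},\qquad D_i:=k\E u_i.$$
Then $D_i=O(1)$ and $0\leq k\E J_i\leq\theta-D_i+o(1)$. In particular, $D_i\leq1-\eps/3$.

Since $\E u_i^2=O(k^{-3/2})$, Chebyshev's inequality lets us fix an $S\in U^\ell$ with $w_i(S)=\ell D_i/k+o(1)$ for all $i$. It also shows that $u_i(T)\approx dD_i/k$ for a random $T\in V^d$. So whp
$$w_i(ST)\leq D_i+J_i(T)+o(1)\quad\text{for all }i.$$
If moreover $ST$ is admissible, then $J_i(T)\geq D_i^--o(1)$ for all $i$, and $J_j(T)\geq1-D_j-o(1)$ for some $j$. Set
$$Z:=\sum_i\frac{J_i}{1-D_i^+},\qquad D:=\sum_iD_i^-.$$
We have shown that $Z(T)\geq1+D-o(1)$ with probability at least $\delta-o(1)$. As $1/2<\delta\leq1-1/\mathrm e$, replacing $\delta$ by $\delta-o(1)$ changes $\alpha$ by a factor $1-o(1)$, uniformly in $d$. So (\ref{feige2}) gives $\E Z\geq(1-o(1))\alpha(1+D)$.

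On the other hand, $(\theta-D_i)/(1-D_i)\leq\theta$ whenever $D_i\geq0$. Hence $k\E Z\leq r\theta+D+o(1)$, and
$$r\theta+D+o(1)\geq(1-o(1))k\alpha(1+D).$$
The left-hand side is bounded, so $k\alpha$ is bounded too. Since $k\alpha\geq1$, we obtain $r\theta\geq k\alpha-o(1)$. This contradicts (\ref{theta}).\qed

\section{Concluding Remarks}\label{sec:conc}
Lemma~\ref{transfer} reduces the search for the optimal bias to a problem about random vectors, which we have solved only in the ranges stated above. In particular, in Theorem~\ref{thmthreshold}(ii) the height of the jump is unknown in general, and our proof of Theorem~\ref{thmthreshold}(i) gives no explicit $\eta_0$.

For two colours and minimum codegree, the only range not fully settled is $1/2<\delta\leq\frac{k+1}{2k}$ with $k$ odd. For $k\geq5$ our bounds there differ by at most $1/k^2$. The following example improves the upper bound.

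\begin{example}
If $k$ is odd and $\frac12<\delta<\frac12+\frac1{4k}$, then $\beta_{k,k-1,2}(\delta)\leq\frac{2(k+\delta k-1)}{3k(k+1)}$.
\end{example}
\begin{proof}
Let $\sigma$ be the claimed bound and put $t:=(k+1)/2$, so that $t\sigma\leq1-\delta$. Take sets $A,B,C$ of measures $t\sigma$, $1-\delta$, $\delta-t\sigma$. Put $w_1:=\one_A/t$ and $w_2:=(\one_B+2\cdot\one_C-1/k)/t$; both have mean $\sigma$. The only inadmissible tuples are those inside $A$ and those with $t-1$ entries in $A$ and $t$ in $B$. So for each $S$, the points that fail to complete $S$ lie in just one of $A$ and $B$. Now apply Lemma~\ref{transfer} and continuity.
\end{proof}

We do not know whether this construction is optimal at the threshold.

\begin{question}
Let $k\geq5$ be odd. Does $\beta_{k,k-1,2}(\delta)$ tend to $\frac{3k-2}{3k(k+1)}$ as $\delta$ decreases to $1/2$?
\end{question}

\end{document}
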